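# A short proof of the exponential threshold for Turán numbers of apex hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal H$ be a $(d-1)$-partite $(d-1)$-uniform hypergraph with $S$ edges, and let $\mathcal H(t)$ be obtained by adding $t$ vertices with common link $\mathcal H$. Chen, Liu, Yang and Ye proved that $\operatorname{ex}(n,\mathcal H(t))=\Omega(n^{d-1/S})$ when $t$ exceeds an explicit threshold of the form $9^{S+o_d(S)}$. Their proof rests on Bukh's construction of $m$-independent varieties. We replace that construction by one first-moment count for random quadrics. The result is a short proof whose only geometric input is Bézout's inequality. It gives a smaller threshold for every $d$ and $S$, and lowers the base from $9$ to $6\sqrt2<8.49$.

## 1. Introduction

Let $d\ge2$, and let $\mathcal H$ be a $(d-1)$-partite $(d-1)$-uniform hypergraph with $S\ge1$ edges. The $d$-uniform hypergraph $\mathcal H(t)$ has the vertices of $\mathcal H$ together with $t$ new *apex* vertices. Its edges are the sets $e\cup\{a\}$, where $e\in E(\mathcal H)$ and $a$ is an apex. We write $\operatorname{ex}(n,\mathcal H(t))$ for the largest number of edges in an $n$-vertex $d$-uniform hypergraph with no copy of $\mathcal H(t)$. Logarithms are natural, and throughout
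$$K=dS^2,\qquad r=\lfloor(6K)^{1/3}\rfloor .$$

### Previous results

For $d=2$, the basic case is the complete bipartite graph with parts of sizes $S$ and $t$. Kővári, Sós and Turán [8] proved the upper bound $O(n^{2-1/S})$. The norm graphs of Kollár, Rónyai and Szabó [7], refined by Alon, Rónyai and Szabó [1], attain it for $t>(S-1)!$. Bukh [4] attained it for $t>9^SS^{4S^{2/3}}$.

For complete multipartite $\mathcal H$ and any $d$, Ma, Yuan and Zhang [10] proved the lower bound $\Omega(n^{d-1/S})$ for all sufficiently large $t$. Pohoata and Zakharov [11] gave a factorial threshold. The main theorem of Chen, Liu, Yang and Ye [5, Theorem 1.3] states that, for every $\mathcal H$,
$$\operatorname{ex}(n,\mathcal H(t))=\Omega_{\mathcal H}(n^{d-1/S})\qquad\text{if}\quad t>3^{r+3}\,9^S\,K^{1+\log r}\,r!. \tag{1}$$
Together with an upper bound of Lee [9], this proves Lee's conjecture on $\operatorname{ex}(n,\mathcal H(t))$ for every Sidorenko $\mathcal H$.

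### The result

**Theorem.** *If $t>2^{r+1}(6\sqrt2)^S\,K^{1+\log r}\,r!$, then for all $n$ sufficiently large in terms of $d$ and $S$,*
$$\operatorname{ex}(n,\mathcal H(t))\ \ge\ \tfrac18\lfloor n/d\rfloor^{d}\,n^{-1/S}.$$

Since $2^{r+1}<3^{r+3}$ and $6\sqrt2<9$, this contains (1) for all $d\ge2$ and $S\ge1$. To my knowledge, a base below $9$ is new even for graphs. The other applications in [5] are not treated here.

### What is new

The main difficulty in (1) is to find many points, on a variety of small degree, such that low-degree polynomials can take arbitrary values on any $S$ of them.

The proof in [5] imports this from Bukh [4], where it occupies the bulk of the paper. Bukh begins with an easy inequality for minimal dependent sets of points. That inequality already gives some exponential threshold, but he needs a harder strengthening of it to reach the base $9$. He then bounds the dimension of the variety of minimal dependent tuples. A fibre-dimension argument shows that a generic intersection of cubics contains no such tuple over the algebraic closure. Finally, he transfers this statement to $\mathbb F_q$ by bounding the degree of the set of bad equations.

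Two observations let us drop everything after the easy inequality.

1. **Dependent sets need only be rare.** It is enough to keep half of the $\mathbb F_q$-points. So we count the minimal dependent sets and delete one point from each.
2. **The variety can be cut out by quadrics.** The edge equation is cubic because it must survive a union bound over all placements of $\mathcal H$. The variety is fixed beforehand, so its equations face no such union bound. Each of them can therefore cost a factor $2$ in the degree instead of $3$.

The two observations work together. Without deletion our count would give the base $12$, and with cubics it would give $3^{5/2}>15$. With both, it gives $6\sqrt2$. This new step is Lemma 2.

The remaining ideas are known, and we prove them in full. Lemma 1, and the device of starting with $r$ extra dimensions and slicing them away, are Bukh's [4]. The easy inequality is (2) below; Bukh adapted it from Białynicki-Birula and Schinzel [2]. Interpolation in $d$ blocks of variables is from [5]. Deletion was used for a different purpose in [3].

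The final assembly is also shorter than in [5]. We count edges by pigeonhole, use no upper bound on the number of rational points of a positive-dimensional variety, and need no separate case $S=1$.

## 2. Cutting by random polynomials

Let $q$ be a large prime. Implied constants never depend on $q$. Let $P_\delta$ be the space of polynomials over $\mathbb F_q$ in $N$ variables of degree at most $\delta$. "Random" means uniformly random. We use repeatedly that a surjective linear map sends a random vector to a random vector.

A *$(k,D)$-variety* is a Zariski closed subset of $\overline{\mathbb F}_q^{\,N}$, possibly empty, whose irreducible components all have dimension $k$ and have degrees summing to at most $D$. It has at most $D$ components, so a $(0,D)$-variety has at most $D$ points. The whole space is an $(N,1)$-variety. We use the following textbook fact [6, Chapter I, 7.1 and 7.7].

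**Bézout's inequality.** *Let $W$ be a $(k,D)$-variety with $k\ge1$. If $f\in P_\delta$ vanishes identically on no component of $W$, then $W\cap\{f=0\}$ is a $(k-1,\delta D)$-variety.*

**Lemma 1.** *Let $W$ be a $(k,D)$-variety and let $0\le \ell<k$. For $\ell<i\le k$, choose independent random polynomials $f_i\in P_{\delta_i}$, where $\delta_i\ge1$ and $\binom{\delta_i+i}{i}\ge L$. With probability $1-O(q^{-L})$, their common zeros in $W$ form an $(\ell,\,D\prod_i\delta_i)$-variety. The implied constant depends only on $k$, $D$ and the $\delta_i$.*

*Proof.* Let $Y$ be an irreducible variety of dimension $i$. Some $i$ coordinates are algebraically independent on $Y$. The members of $P_{\delta_i}$ involving only these coordinates form a subspace of dimension $\binom{\delta_i+i}{i}\ge L$, and no nonzero member of this subspace vanishes on $Y$. Hence the polynomials vanishing on $Y$ have codimension at least $L$ in $P_{\delta_i}$. So $f_i$ vanishes on $Y$ with probability at most $q^{-L}$.

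Now impose the equations in the order $f_k,f_{k-1},\dots,f_{\ell+1}$, applying Bézout's inequality each time. If no earlier step has failed, then $f_i$ is imposed on a variety with at most $D\prod_j\delta_j$ components, all of dimension $i$. It vanishes on one of them with probability $O(q^{-L})$. ∎

## 3. Independent points on an intersection of quadrics

Call a set $T\subseteq\mathbb F_q^N$ *independent* if every function $T\to\mathbb F_q$ is the restriction of a polynomial in $P_2$. A *circuit* is a minimal set that is not independent.

**Lemma 2.** *Let $k\ge s\ge1$, and put $Z=k+\lfloor s/2\rfloor+1$ and $N=k+Z$. For all large $q$, there are a $(k,2^Z)$-variety $W$ and a set $A\subseteq W\cap\mathbb F_q^N$ with $|A|\ge q^k/2$, such that every set of at most $s$ points of $A$ is independent.*

*Proof.* Let $T$ be a circuit with $m$ points whose affine span has dimension $b$. A single point is independent, so $b\ge1$. We claim that
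$$m\ge 2b+2. \tag{2}$$
As $T$ is not independent, there is a nontrivial relation $\sum_{x\in T}c_xf(x)=0$ valid for all $f\in P_2$. By minimality, every $c_x$ is nonzero. So the bilinear form $\langle u,v\rangle=\sum_{x\in T}c_xu(x)v(x)$ on $\mathbb F_q^T$ is nondegenerate. The restrictions of affine functions to $T$ form a subspace $U$ of dimension $b+1$. A product of two affine functions lies in $P_2$, so $U\subseteq U^\perp$. Hence $b+1\le m-(b+1)$, which is (2).

Let $W$ be the common zero set of $Z$ independent random members of $P_2$. The expected size of $W\cap\mathbb F_q^N$ is $q^{N-Z}=q^k$. Form $A$ from $W\cap\mathbb F_q^N$ by deleting one point from each circuit of size at most $s$ that it contains.

Fix $m\le s$ and $b\ge1$ satisfying (2). There are at most $q^{N(b+1)+b(m-b-1)}$ circuits in $\mathbb F_q^N$ with these parameters: choose $b+1$ spanning points, and then choose the other points in their affine span. Any $m-1$ points of such a circuit are independent, so the circuit lies in $W$ with probability at most $q^{-Z(m-1)}$. The expected number of these circuits in $W$ is therefore at most $q^E$, where
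$$E=N(b+1)+b(m-b-1)-Z(m-1).$$
Since $Z>b$, this expression decreases as $m$ grows. Substituting $2b+2$ for $m$, and then using $b+1\le\lfloor s/2\rfloor$, we get
$$E\le k+b\,(k+b+1-Z)\le k-1 .$$
Summing over $m$ and $b$ gives $\mathbb E|A|\ge q^k-O(q^{k-1})$.

For $i>k$ we have $\binom{i+2}{2}\ge\binom{k+3}{2}\ge3k+3>N$. So Lemma 1, applied to the whole space, shows that $W$ is a $(k,2^Z)$-variety except with probability $O(q^{-N})$. Since $|A|\le q^N$, the exceptional outcomes contribute only $O(1)$ to $\mathbb E|A|$. Hence some other outcome has $|A|\ge q^k/2$. ∎

## 4. Proof of the Theorem

We may assume that $\mathcal H$ has no isolated vertices, since deleting them replaces $\mathcal H(t)$ by a subhypergraph. Then $\mathcal H$ has at most $(d-1)S$ vertices.

**Parameters.** By Bertrand's postulate, choose a prime $q$ with $(4n)^{1/S}\le q\le 8n^{1/S}$. Take $Z$, $N$, $W$ and $A$ from Lemma 2 with $s=S$ and $k=S+r$. Put
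$$\delta_i=\lfloor iK^{1/i}\rfloor\quad(1\le i\le r),\qquad\qquad \delta_i=3\quad(r<i\le k).$$
For $i\le r$ we have $\binom{\delta_i+i}{i}\ge\big(\frac{\delta_i+i}{i}\big)^i>K$. For $i>r$ we have $\binom{i+3}{3}>i^3/6>K$. Thus
$$\binom{\delta_i+i}{i}\ge K+1\qquad(1\le i\le k). \tag{3}$$
Also $\sum_{i\le r}1/i\le1+\log r$, so
$$2^Z\prod_{i=1}^k\delta_i\ \le\ 2^{3S/2+r+1}\,3^S\,K^{1+\log r}\,r!\ <\ t. \tag{4}$$

**Construction.** Choose the following independently at random:

- a polynomial $g_{j,i}\in P_{\delta_i}$ for each $1\le j\le d$ and $1\le i\le r$;
- a polynomial $F(x_1,\dots,x_d)$ over $\mathbb F_q$ in $d$ blocks of $N$ variables, of degree at most $3$ in each block.

Let
$$X_j=\{x\in A:\ g_{j,1}(x)=\dots=g_{j,r}(x)=0\}.$$
Let $V_j$ consist of the first $\lfloor n/d\rfloor$ points of $X_j$ in a fixed ordering of $A$, or all of $X_j$ if there are fewer. Regard $V_1,\dots,V_d$ as disjoint vertex classes. For each $c\in\mathbb F_q$, let $G_c$ be the $d$-partite hypergraph whose edges are the tuples in $V_1\times\dots\times V_d$ on which $F=c$.

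**Some $G_c$ has many edges.** For $x\in A$, the events $x\in X_j$ have probability $q^{-r}$. They are pairwise independent, because affine functions take arbitrary values at two distinct points. So $|X_j|$ has mean $\mu\ge q^S/2\ge2n$ and variance at most $\mu$. By Chebyshev's inequality, with probability $1-O(1/n)$ every $V_j$ has exactly $\lfloor n/d\rfloor$ points. In that case, by pigeonhole, some $G_c$ has at least
$$\lfloor n/d\rfloor^d/q\ \ge\ \tfrac18\lfloor n/d\rfloor^d\,n^{-1/S}$$
edges.

**No $G_c$ contains $\mathcal H(t)$.** In a copy of $\mathcal H(t)$, any one edge of $\mathcal H$ occupies $d-1$ classes, so all the apexes lie in the remaining class. By symmetry, it suffices to bound the probability of a copy with its apexes in $V_d$. Such a copy gives a *placement*: an injection $V(\mathcal H)\to V_1\sqcup\dots\sqcup V_{d-1}$ under which each edge $e$ has exactly one vertex $e_j$ in each $V_j$, $j<d$.

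Condition on the polynomials $g_{j,i}$ with $j<d$. This fixes $V_1,\dots,V_{d-1}$. Fix a placement and a value $c$, and put
$$F_e(y)=F(e_1,\dots,e_{d-1},y)\qquad(e\in E(\mathcal H)).$$

We claim that the $S$ polynomials $F_e$ are independent random members of $P_3$. For each $j<d$, the set $B_j=\{e_j:e\in E(\mathcal H)\}$ consists of at most $S$ points of $A$. By Lemma 2, there is $p_{e,j}\in P_2$ equal to $1$ at $e_j$ and to $0$ on the rest of $B_j$. Distinct edges give distinct tuples $(e_1,\dots,e_{d-1})$. So, for any prescribed polynomials $h_e\in P_3$, the choice
$$F=\sum_{e\in E(\mathcal H)}p_{e,1}(x_1)\cdots p_{e,d-1}(x_{d-1})\,h_e(x_d)$$
has $F_e=h_e$ for every $e$. The linear map $F\mapsto(F_e)_e$ is therefore onto $P_3^{\,S}$, which proves the claim.

Every apex for this placement in $G_c$ is a point of $W$ at which the $r+S=k$ polynomials
$$g_{d,1},\ \dots,\ g_{d,r},\qquad F_e-c\quad(e\in E(\mathcal H))$$
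all vanish. These are independent random members of $P_{\delta_1},\dots,P_{\delta_k}$. By Lemma 1 with $\ell=0$, together with (3) and (4), they have fewer than $t$ common zeros in $W$, except with probability $O(q^{-K-1})$.

There are at most $n^{(d-1)S}\le q^{(d-1)S^2}$ placements, $q$ values of $c$, and $d$ choices of the apex class. So the probability that some $G_c$ contains $\mathcal H(t)$ is
$$O\big(q^{(d-1)S^2+1-K-1}\big)=O\big(q^{-S^2}\big).$$

For large $n$, there is therefore an outcome in which some $G_c$ has the required number of edges and contains no $\mathcal H(t)$. Adding isolated vertices brings its order to exactly $n$. ∎

## 5. Two consequences

**Sidorenko bases.** Write $\sigma=|V(\mathcal H)|$. The hypergraph $\mathcal H$ is *Sidorenko* if it has at least $p^Sn^\sigma$ homomorphisms into every $n$-vertex $(d-1)$-uniform hypergraph $J$, where $p=(d-1)!\,|E(J)|/n^{d-1}$ is the density of $J$.

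**Corollary.** *If $\mathcal H$ is Sidorenko and $t$ is as in the Theorem, then $\operatorname{ex}(n,\mathcal H(t))=\Theta_{\mathcal H,t}(n^{d-1/S})$.*

This is Lee's conjecture for Sidorenko $\mathcal H$, the final assertion of [5, Theorem 1.3]. The upper bound is due to Lee [9]; we include a proof for completeness.

*Proof.* The lower bound is the Theorem. For the upper bound, let $G$ be a $d$-uniform hypergraph with $n$ vertices and at least $Cn^{d-1/S}$ edges, where $C^S=t+\sigma^2$. View the link of each vertex $v$ as a hypergraph on $V(G)$, with density $p_v$. The average of the $p_v$ is at least $Cn^{-1/S}$.

Count the pairs $(v,\phi)$ in which $\phi$ is a homomorphism from $\mathcal H$ to the link of $v$. By the Sidorenko property and convexity, there are at least $n^\sigma\sum_vp_v^S\ge C^Sn^\sigma$ of them. At most $\sigma^2n^\sigma$ pairs have a repetition among $v$ and the $\sigma$ values of $\phi$. So some injective $\phi$ is paired with at least $t$ vertices outside its image, and $G$ contains $\mathcal H(t)$. ∎

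**Bases with few vertices.** The sets $B_j$ in Section 4 also have at most $\sigma$ points. If $\sigma\le S$, we may therefore apply Lemma 2 with $s=\sigma$. The same proof then works for
$$t>2^{r+1+\sigma/2}\,6^S\,K^{1+\log r}\,r!.$$
For example, fix $d\ge3$ and consider the complete $d$-partite $d$-uniform hypergraph with parts of sizes $a,\dots,a,t$. Here $S=a^{d-1}$ and $\sigma=(d-1)a=o(S)$ as $a\to\infty$, so the threshold is $6^{S+o_d(S)}$.
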